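\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\title{On a theorem of Andersen and Duke}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a norm $F$ on $\R^2$ that is symmetric in the axes, Andersen and Duke measure by a number $\delta_F(\alpha)$ how far Minkowski's approximation theorem can be improved for an irrational $\alpha$. They found the smallest value of $\delta_F$ for the $p$-norms, and asked which norm makes the smallest value largest. We find the smallest value for every such norm. It is always attained by a number whose partial quotients are constant or tend to infinity. We deduce that the Euclidean norm is not extremal. Among norms that are also symmetric in the diagonal, the largest minimum is an explicit algebraic number $0.867471\dots$, and some norms without this symmetry do strictly better.
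\end{abstract}

\maketitle

\section{Introduction}

Dirichlet's theorem of 1842 implies that for every irrational $\alpha$ the number
\[
\delta(\alpha)=\limsup_{Q\to\infty}\ Q\min_{1\le q\le Q,\ p\in\Z}|p-\alpha q|
\]
is at most $1$. It is also bounded below. By work of Szekeres \cite{Sz} and of Davenport and Schmidt \cite{DS}, its smallest value is $\frac1{10}(5+\sqrt5)$, attained at the golden ratio.

Hermite and Minkowski replaced the rectangle implicit in Dirichlet's theorem by other convex bodies. Let $F$ be a norm on $\R^2$ and put $F_t(x,y)=F(t^{-1}x,ty)$. Let $\Delta$ be the critical determinant of the unit ball, that is, the least determinant of a lattice with no nonzero point in its interior. Andersen and Duke \cite{AD} introduced
\[
\delta_F(\alpha)=\Delta\,\limsup_{t\to\infty}\ \min_{p,q\in\Z,\ q>0}F_t(q,p-\alpha q)^2 .
\]
Minkowski's approximation theorem gives $\delta_F(\alpha)\le1$, and $\delta_F=\delta$ for the sup-norm. As in \cite{AD}, call $F$ \emph{strongly symmetric} if
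\[
F(x,y)=F(|x|,|y|)\qquad\text{and}\qquad F(1,0)=F(0,1)=1 .
\]
Theorems 2--4 of \cite{AD} bound the possible improvement as follows.

\begin{theorem*}[Andersen--Duke]
Let $F$ be strongly symmetric. Then $\delta_F(\alpha)\ge\frac12$ for all irrational $\alpha$, and the smallest value of $\delta_F$ on irrationals with unbounded partial quotients is $\Delta$. If $F$ is the $p$-norm, the smallest value of $\delta_F$ on all irrationals is $\Delta$ for $1\le p\le2$, and for $2<p\le\infty$ it is
\[
\tfrac{\Delta}{10}(5+\sqrt5)\Big(1+\big(\tfrac12(\sqrt5-1)\big)^p\Big)^{2/p}.
\]
\end{theorem*}

They also record the smallest value for two octagonal norms, and they pose the problem of finding the strongly symmetric norms for which the smallest value is largest. The best of their examples is the Euclidean norm, with $\frac{\sqrt3}2=0.866025\dots$.

Much has since been learned about $\delta_F$. Kleinbock and Rao \cite{KR} showed for every norm that the set where $\delta_F<1$ is null and absolute winning. Moshchevitin and Shulga \cite{MS} described this set for the $p$-norms in terms of continued fractions, and Shulga \cite{Sh} proved that for the $1$-norm the values of $\delta_F$ fill $[\frac12,1]$. To our knowledge, the smallest value has not been determined for a general strongly symmetric norm, and the extremal problem has remained open.

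\section{The smallest value for every strongly symmetric norm}

For $k=1,2,\dots$ let
\[
\beta_k=\frac1{k+}\,\frac1{k+}\,\frac1{k+}\cdots=\tfrac12\big(\sqrt{k^2+4}-k\big),
\]
and let $\beta_\infty=0$. For $1\le k\le\infty$ put
\[
E_k=(c_k,s_k)=\frac{(1,\beta_k)}{\sqrt{1+\beta_k^2}},\qquad
d_k=\min_{t>0}\ \max\{F_t(c_k,s_k),F_t(s_k,c_k)\}^2 .
\]
For strongly symmetric $F$ we have $d_k\to d_\infty=1$. Our main result extends the sharp bound of Andersen and Duke from the $p$-norms to their whole class of norms.

\begin{theorem}\label{t1}
For every strongly symmetric norm $F$, the function $\delta_F$ has a smallest value on the irrationals, namely
\begin{equation}\label{main}
m(F)=\Delta\min_{1\le k\le\infty}d_k .
\end{equation}
If the minimum on the right occurs at a finite $k$, then $\delta_F(\beta_k)=m(F)$. If it occurs at $k=\infty$, then $\delta_F(\alpha)=m(F)$ whenever the partial quotients of $\alpha$ tend to infinity.

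More precisely, every irrational $\alpha$ satisfies $\delta_F(\alpha)\ge\Delta\inf d_k$, where $k$ runs over $\infty$ and the integers that occur infinitely often as partial quotients of $\alpha$.
\end{theorem}

Call a strongly symmetric norm \emph{dihedral} if also $F(x,y)=F(y,x)$. For such a norm Lemma \ref{norm} gives
\begin{equation}\label{dih}
d_k=F(E_k)^2 .
\end{equation}
For the $p$-norm this is $(1+\beta_k^p)^{2/p}/(1+\beta_k^2)$, which is monotone in $k$, and we recover the formula above. In general no finite $k$ can be left out of \eqref{main}. Indeed, take as unit ball the convex hull of the unit disc and the eight images of $(1+\varepsilon)E_k$ under the symmetries of the square. For small $\varepsilon>0$ we have $d_k<1$, and $d_j=1$ for all $j\ne k$.

Theorem \ref{t1} turns the extremal problem into a question about convex bodies, which we can answer exactly for dihedral norms. Given a number $z$ and a point $P=(x,y)$, put
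\begin{equation}\label{R}
\sigma_1=\frac{z-c_1}{s_1-\frac12},\qquad
t=\frac{\frac12y-z(1-x)}{\sigma_1x-y},\qquad
R(P)=\big(z+y-\sigma_1t,\ x-\tfrac12-t\big).
\end{equation}

\begin{theorem}\label{t2}
The largest value of $m(F)$ for a dihedral norm is the algebraic number
\[
M=0.867471\dots,
\]
the unique $z\in(0.86747,0.86748)$ for which $R(E_7)$, $E_2$ and $R(E_8)$ are collinear.
\end{theorem}

Since $M>\frac{\sqrt3}2$, the Euclidean norm does not solve the problem of Andersen and Duke. In fact no dihedral norm does.

\begin{theorem}\label{t3}
The function $m(F)$ attains a largest value $M^*$ on the strongly symmetric norms, and
\[
M<M^*\le0.871 .
\]
\end{theorem}

We have not determined $M^*$ exactly.

\subsubsection*{Remarks:}
The proof for $p$-norms in \cite{AD} rests on an explicit formula, which is not available in general. We work instead with the sequence of products $q_n|p_n-\alpha q_n|$ given by the convergents of $\alpha$. A small value of $\delta_F(\alpha)$ forces a relation between consecutive terms, and so produces a cycle for that relation. If Theorem \ref{t1} failed, this cycle could be shortened indefinitely. The shortening uses an exchange inequality of Monge type, familiar from Aubry--Mather theory. Lemma \ref{partner} is a quantitative form of results of Bagemihl and McLaughlin \cite{BM} and Tong \cite{To}. The conics in \S\ref{constr} play the role of the hyperbolas in Reinhardt's smoothed octagon \cite{Re}.

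\bigskip
Theorem \ref{t1} is proved in the next two sections. The upper bounds in Theorems \ref{t2} and \ref{t3} follow in \S\ref{upper}, and the lower bounds in \S\ref{constr}. Two elementary lemmas are placed in an appendix.

\section{Continued fractions and cycles}

Fix a strongly symmetric norm $F$. For $u,v\in[0,1]$ let
\[
D(u,v)=\frac1{1+uv}\ \min_{t>0}\ \max\{F_t(1,u),F_t(v,1)\}^2 .
\]
This is a variant of the function $D_F$ of \cite{AD}. Since $F$ lies between the sup-norm and the $1$-norm, the minimum is attained with $\frac12\le t\le2$. Hence $D$ is continuous. Clearly $d_k=D(\beta_k,\beta_k)$.

Let $\alpha$ be irrational, with partial quotients $b_n$ and convergents $p_n/q_n$. Put $y_n=|p_n-\alpha q_n|$ and $Q_n=(q_n,y_n)$, and
\[
u_n=\frac{y_n}{y_{n-1}}=\frac1{b_{n+1}+}\,\frac1{b_{n+2}+}\cdots,\qquad
v_n=\frac{q_{n-1}}{q_n}=\frac1{b_n+}\cdots\frac1{b_1}.
\]
By Lemma \ref{norm} and the best approximation property of convergents, the minimum in the definition of $\delta_F$ equals $\min_nF_t(Q_n)^2$. Since $q_ny_{n-1}+q_{n-1}y_n=1$, for $t=s\sqrt{q_n/y_{n-1}}$ we have
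\begin{equation}\label{scale}
F_t(Q_n)^2=\frac{F_s(1,u_n)^2}{1+u_nv_n},\qquad F_t(Q_{n-1})^2=\frac{F_s(v_n,1)^2}{1+u_nv_n}.
\end{equation}

\begin{lemma}\label{cf}
\textup{(i)} If $(u_n,v_n)\to(\beta_k,\beta_k)$, where $1\le k\le\infty$, then $\delta_F(\alpha)\le\Delta d_k$.

\textup{(ii)} If $\delta_F(\alpha)<\Delta r$ with $r<1$, then $D(u_n,v_n)\le r$ for all large $n$.
\end{lemma}

\begin{proof}
(i) Let $s$ attain the minimum in $D(\beta_k,\beta_k)$ and put $t_n=s\sqrt{q_n/y_{n-1}}$. By \eqref{scale} we have $F_t(Q_n)^2\le d_k+o(1)$ at $t=t_n$ and at $t=t_{n+1}$. By Lemma \ref{norm} the same bound holds in between.

(ii) The closed sets $I_n=\{t:F_t(Q_n)^2\le r\}$ cover a ray $[t_0,\infty)$. If $t\in I_n$ then $q_n/\sqrt r\le t\le\sqrt r/y_n$, so these sets are bounded and form a locally finite family. If $j\ge i+2$ then
\[
q_jy_i\ge(q_{i+1}+q_i)y_i>q_{i+1}y_i+q_iy_{i+1}=1>r,
\]
and so $I_i\cap I_j=\emptyset$. For large $n$ the closed sets $\bigcup_{i<n}I_i$ and $\bigcup_{j\ge n}I_j$ both meet the ray, so by connectedness they meet each other. Thus $I_{n-1}\cap I_n\ne\emptyset$, and \eqref{scale} gives the claim.
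\end{proof}

For a two-sided sequence of positive integers we define $u_j$ and $v_j$ in the same way, with $v_j$ now an infinite continued fraction.

\begin{lemma}\label{close}
Suppose that $\delta_F(\alpha)<\Delta r$ with $r<1$, and let $N$ be given. There is a periodic two-sided sequence, with terms among the $b_n$ for $n>N$, such that $D(u_j,v_j)\le r$ for all $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{cf} there is an $r'<r$ with $D(u_n,v_n)\le r'$ for large $n$. Given $\varepsilon>0$, choose a large $n$ and an $n'\ge n+2$ with $|u_n-u_{n'}|<\varepsilon$ and $|v_n-v_{n'}|<\varepsilon$. Repeat the block $b_{n+1},\dots,b_{n'}$ periodically. The map
\[
x\mapsto\frac1{b_{n+1}+}\cdots\frac1{b_{n'}+x}
\]
has Lipschitz constant at most $\frac14$ on $[0,1]$ and sends $u_{n'}$ to $u_n$. Its fixed point is therefore within $2\varepsilon$ of $u_{n'}$. As the maps $x\mapsto1/(b+x)$ do not increase distances, the new $u_j$ are within $2\varepsilon$ of the old ones for $n\le j\le n'$. The same argument applies to the $v_j$. Now use the uniform continuity of $D$.
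\end{proof}

Fix $r>0$ and let $B=\{P:F(P)^2\le r\}$. Let $\Theta$ be the maximum of $xy$ on $B$. For $0<\theta\le\Theta$ put
\[
X(\theta)=\max\{x>0:(x,\theta/x)\in B\},\qquad Y(\theta)=\max\{y>0:(\theta/y,y)\in B\}.
\]
By Lemma \ref{norm} these functions are nonincreasing, and the positive branch of $xy=\theta$ meets $B$ in the arc $\theta/Y(\theta)\le x\le X(\theta)$. In particular $X(\theta)Y(\theta)\ge\theta$. Let
\[
\kappa(w)=\tfrac12\big(1+\sqrt{1-4w}\big)\quad(0<w\le\tfrac14),\qquad \kappa(w)=0\quad(w>\tfrac14).
\]
For $a,b\in(0,\Theta]$ write
\[
a\to b\qquad\text{if}\qquad Y(a)X(b)\ge\kappa(ab).
\]
A \emph{cycle} is a nonempty finite cyclic sequence in which each term is related in this way to the next. A \emph{loop} is a number $a\in(0,\Theta]$ with $a\to a$. For finite $k$ put
\[
\omega_k=c_ks_k=\frac1{\sqrt{k^2+4}},\qquad\text{so that}\qquad\kappa(\omega_k^2)=c_k^2 .
\]

\begin{lemma}\label{rel}
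\textup{(i)} If $0<u,v<1$ and $D(u,v)\le r$, then $\frac v{1+uv}\to\frac u{1+uv}$.

\textup{(ii)} If $\omega_k\le\Theta$, then $X(\omega_k)Y(\omega_k)-c_k^2$ has the same sign as $r-d_k$.
\end{lemma}

\begin{proof}
(i) For some $t$ the body $B$ contains $(t^{-1},tu)/\sqrt{1+uv}$ and $(t^{-1}v,t)/\sqrt{1+uv}$. With $a=v/(1+uv)$ and $b=u/(1+uv)$ this gives $Y(a)X(b)\ge(1+uv)^{-1}=\kappa(ab)$.

(ii) We have $d_k\le r$ exactly when $B$ contains two points of $xy=\omega_k$ whose abscissas have ratio $c_k/s_k$. We have $d_k<r$ exactly when the interior of $B$ contains two such points. The abscissas of the ends of the arc have ratio $X(\omega_k)Y(\omega_k)/\omega_k$, so the claim follows from Lemma \ref{norm}.
\end{proof}

For the periodic sequence of Lemma \ref{close}, the numbers
\begin{equation}\label{theta}
\theta_j=\frac{u_j}{1+u_jv_j}=\frac{v_{j+1}}{1+u_{j+1}v_{j+1}}=\frac1{b_{j+1}+u_{j+1}+v_j}
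\end{equation}
therefore form a cycle.

\section{Shortening a cycle}

Suppose that a term $g$ of a cycle is a loop. Call an adjacent term $g^*$ a \emph{partner} of $g$ if there is a $k$ such that $\omega_k$ is not a loop and
\begin{equation}\label{part}
\omega_k\text{ lies strictly between $g$ and $g^*$},\qquad|g^*-\omega_k|\ge|g-\omega_k| .
\end{equation}

\begin{lemma}\label{partner}
Suppose that $g=\theta_j$ is a loop and that $\omega_k$ is not, where $k=b_{j+1}$. Then $\theta_j$ has a partner in the cycle \eqref{theta}.
\end{lemma}

\begin{proof}
Write $\omega=\omega_k$, so that $g\ne\omega$. Let $f(w)=w(1-wg)$. By \eqref{theta} we have $\theta_{j-1}=f(v_j)$ and $\theta_{j+1}=f(u_{j+1})$. The mean of $v_j$ and $u_{j+1}$ is $\bar w=\frac12(g^{-1}-k)$. For $0<w<1$ the difference
\[
f(w)-f(\bar w)=g\,(w-\bar w)(k+\bar w-w)
\]
has the sign of $w-\bar w$. Hence $f(\bar w)=\frac14(g^{-1}-k^2g)$ lies between $\theta_{j-1}$ and $\theta_{j+1}$. Since $\omega=\frac14(\omega^{-1}-k^2\omega)$, we have
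\[
f(\bar w)-\omega=\frac14\Big(k^2+\frac1{g\omega}\Big)(\omega-g).
\]
It suffices to show that the factor multiplying $\omega-g$ is at least $1$. This can fail only if $k=1$ and $g>\frac{\sqrt5}3$. But then $X(\omega)Y(\omega)\ge X(g)Y(g)\ge g>0.74>c_1^2$, and $\omega$ would be a loop.
\end{proof}

The next lemma is where convexity is used in earnest. We replace $B$ by two half-planes, for which the relation becomes bilinear.

\begin{lemma}\label{h}
Suppose that a loop $g$ has a partner $g^*$ in some cycle. Let $J$ be the smallest interval containing the terms of the cycle. Order $J$ by whichever of $<$ and $>$ makes $g^*\prec g$. Then there is a function $h$ on $J\times J$ with the following properties.
\begin{enumerate}
\item[(i)] If $a\to b$ then $h(a,b)>0$.
\item[(ii)] The function $h$ is strictly increasing in each variable for $\prec$, and $h(g^*,g^*)<0$.
\item[(iii)] The numbers $h(g,g^*)$ and $h(g^*,g)$ are not both positive.
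\end{enumerate}
\end{lemma}

\begin{proof}
Take $k$ as in \eqref{part} and drop it from the notation $\omega_k,\beta_k,c_k$. We have $X(\omega)Y(\omega)<c^2$. A map $(x,y)\mapsto(\lambda x,y/\lambda)$ applied to $B$ does not change the relation, so we may assume that $X(\omega)<c$ and $Y(\omega)<c$.

The point $E=c(1,\beta)$ then lies outside $B$. Choose a linear form $\ell$ with $\ell<\ell(E)$ on $B$. By the symmetry of $B$ we may take its coefficients to be nonnegative. The convex function $x\mapsto\ell(x,\omega/x)$ is smaller at $X(\omega)$ than at $c$, so it has positive derivative at $c$. Thus we may take $\ell=x+\sigma y$, with $\sigma\ge0$ and $\gamma=1-\sigma\beta>0$.

For $\theta\in J$, follow the hyperbola $xy=\theta$ to the right from $x=X(\theta)$ until it crosses the line $\ell=\ell(E)$. Write the crossing point as $c(1-\sigma\tau,\beta+\tau)$, where $\tau=\tau(\theta)$. Its abscissa exceeds $X(\theta)$, and
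\begin{equation}\label{tau}
\theta-\omega=c^2(\gamma\tau-\sigma\tau^2),\qquad2\sigma\tau<\gamma .
\end{equation}
The inequality says that $\ell(x,\theta/x)$ has positive derivative at the crossing. So $\tau$ is strictly increasing and $\tau(\omega)=0$. Define $\sigma',\gamma',\tau'$ in the same way for the reflection of $B$ in the diagonal. Put
\[
h(a,b)=A\tau(b)+A'\tau'(a)+C\tau(b)\tau'(a),
\]
where $A=\beta-\sigma$, $A'=\beta-\sigma'$ and $C=1+\sigma\sigma'$.

The scalar product of $c(1-\sigma\tau(b),\beta+\tau(b))$ and $c(1-\sigma'\tau'(a),\beta+\tau'(a))$ is $1+c^2h(a,b)$. It also equals $w+ab/w$, where $w>Y(a)X(b)$ is the product of the two abscissas. If $a\to b$ then $w>\kappa(ab)$, and hence $w+ab/w>1$. This proves (i).

The cycle has terms on both sides of $\omega$. So it has a step $a\to b$ with $a\le\omega\le b$, and by (i) this forces $A>0$ or $A'<0$. It also has a step with $a\ge\omega\ge b$, which forces $A<0$ or $A'>0$. Hence $AA'>0$, and every step $a\to b$ satisfies
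\begin{equation}\label{fac}
\big(C\tau(b)+A'\big)\big(C\tau'(a)+A\big)=Ch(a,b)+AA'>0 .
\end{equation}
Let $S$ and $S'$ be the subsets of $J$ on which $C\tau+A'$ and $C\tau'+A$, respectively, are positive. By \eqref{fac}, in each step $a\in S'$ if and only if $b\in S$. So $S$ and $S'$ contain equally many terms of the cycle. Since $\tau$ and $\tau'$ are increasing, one of these sets contains the other, and so they contain the same terms. Going around the cycle, we see that they contain all of the terms or none.

By \eqref{fac} neither function vanishes at a term. Thus $C\tau+A'$ and $C\tau'+A$ have one and the same strict sign throughout $J$. They are the partial derivatives of $h$ in $\tau'$ and $\tau$, so $h$ is strictly monotone, in the same sense in both variables. As $h(g,g)>0=h(\omega,\omega)$, we obtain (ii). Evaluating the derivatives at $\omega$ shows that $A$ and $A'$ have the sign of $g-\omega$.

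For (iii) put $\rho=|\tau(g)|$ and $\rho_*=|\tau(g^*)|$, and define $\rho',\rho'_*$ likewise. Then
\[
h(g^*,g)=|A|\rho-|A'|\rho'_*-C\rho\rho'_*,\qquad h(g,g^*)=|A'|\rho'-|A|\rho_*-C\rho'\rho_* .
\]
Suppose that both are positive. Dividing by $\rho\rho'_*$ and $\rho'\rho_*$ and adding, we get
\begin{equation}\label{two}
|A|\Big(\frac1{\rho'_*}-\frac1{\rho'}\Big)+|A'|\Big(\frac1{\rho_*}-\frac1\rho\Big)>2C\ge2 .
\end{equation}
If $g<\omega$, then \eqref{part} and \eqref{tau} give $\gamma\rho_*-\sigma\rho_*^2\ge\gamma\rho+\sigma\rho^2$. So $\rho_*\ge\rho$, and likewise $\rho'_*\ge\rho'$, contrary to \eqref{two}.

If $g>\omega$, then $\sigma,\sigma'<\beta$ and $\gamma\rho_*+\sigma\rho_*^2\ge\gamma\rho-\sigma\rho^2$. With $\nu=\rho_*/\rho$, this and \eqref{tau} give
\[
1-\nu\le\frac{\sigma\rho}\gamma(1+\nu^2)\le\tfrac12(1+\nu^2).
\]
Hence $\nu\ge\sqrt2-1$. When $\nu<1$ it follows that
\[
\frac1{\rho_*}-\frac1\rho=\frac{1-\nu}{\nu\rho}\le\frac\sigma\gamma\Big(\nu+\frac1\nu\Big)\le\frac{2\sqrt2\,\sigma}{1-\beta^2},
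\]
and the resulting bound is trivial when $\nu\ge1$. The same holds with primes. Since $(\beta-\sigma)\sigma'+(\beta-\sigma')\sigma\le\beta^2$, the left side of \eqref{two} is at most
\[
\frac{2\sqrt2\,\beta^2}{1-\beta^2}\le\frac{2\sqrt2\,\beta_1^2}{1-\beta_1^2}=2\sqrt2\,\beta_1<2 .
\]
This contradiction proves (iii).
\end{proof}

\begin{lemma}\label{key}
Every cycle has a term that is a loop and has no partner.
\end{lemma}

\begin{proof}
First, every cycle $(a_j)$ contains a loop. Otherwise
\[
\prod_j\kappa(a_{j-1}a_j)\le\prod_jX(a_j)Y(a_j)<\prod_j\kappa(a_j^2),
\]
whereas $\kappa(a^2)\kappa(b^2)\le\kappa(ab)^2$ by Lemma \ref{monge}.

Suppose the lemma is false, and take a shortest cycle in which every loop has a partner. Choose a loop $g$ in it, with partner $g^*$, and let $h$ and $\prec$ be as in Lemma \ref{h}. Reversing the cycle amounts to interchanging the coordinates, so we may assume that $g^*$ follows $g$. Then $h(g^*,g)\le0$, so $g^*\not\to g$ and the cycle has length at least $3$. Let
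\[
a\to g\to g^*\to b
\]
be consecutive terms, where $a$ and $b$ are the same term if the length is $3$. Since $h(a,g)$ and $h(g^*,b)$ are positive, monotonicity gives
\begin{equation}\label{order}
g^*\prec a\qquad\text{and}\qquad g^*\prec g\prec b .
\end{equation}
Thus $(a-g^*)(b-g)>0$, and Lemma \ref{monge} yields
\[
\kappa(ab)\,\kappa(g^*g)\le\kappa(ag)\,\kappa(g^*b)\le Y(a)X(b)\cdot Y(g^*)X(g).
\]
As $Y(g^*)X(g)<\kappa(g^*g)$, we conclude that $a\to b$. Deleting $g$ and $g^*$ therefore leaves a shorter cycle.

It remains to see that no surviving loop has lost a partner. By Lemma \ref{h}(i) and (ii) a partner is never a loop, so $g$ was not a partner. The only other term that could have $g^*$ as a partner is $b$. In that case \eqref{order}, applied to $b$ in the reversed cycle, would put $b$ strictly between $g^*$ and $g$. This contradicts $g^*\prec g\prec b$. So every loop of the shorter cycle has a partner, contrary to our choice.
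\end{proof}

\subsection*{Proof of Theorem \ref{t1}}
Suppose that the last assertion fails for some $\alpha$. Choose $r$ with $\delta_F(\alpha)/\Delta<r<\inf d_k$, the infimum being the one in that assertion. Then $r<1$, so only finitely many $k$ have $d_k\le r$. None of them occurs infinitely often as a partial quotient of $\alpha$. By Lemma \ref{close} we obtain a cycle \eqref{theta} from a periodic sequence whose terms $k$ all have $d_k>r$. By Lemma \ref{rel}, none of the corresponding $\omega_k$ is a loop. By Lemma \ref{partner} every loop in the cycle has a partner, contrary to Lemma \ref{key}.

Hence $\delta_F(\alpha)\ge\Delta\min_kd_k$ for all irrational $\alpha$, the minimum existing because $d_k\to d_\infty$. Lemma \ref{cf}(i) gives equality for the numbers named in the theorem. \qed

\section{Upper bounds for the largest minimum}\label{upper}

We will use the values
\begin{align*}
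E_1&=(0.85065081,\,0.52573111),&E_2&=(0.92387953,\,0.38268343),\\
E_7&=(0.99033427,\,0.13870121),&E_8&=(0.99250756,\,0.12218326).
\end{align*}
The meaning of \eqref{R} is as follows. Let $L_1$ be the line through $T=(z,\frac12)$ and $E_1$. For $P=(x,y)$ write $P^\perp=(-y,x)$ and $\overline P=(x,-y)$. Then $Q(P)=(z-\sigma_1t,\frac12+t)$ is the point of $L_1$ for which
\begin{equation}\label{QR}
\det\big(Q(P),P^\perp\big)=z,\qquad\text{and}\qquad Q(P)=P^\perp+\overline{R(P)}.
\end{equation}
Let $x_0$ be the abscissa at height $s_2$ of the line through $R(E_7)$ and $R(E_8)$. Direct evaluation gives
\[
\begin{array}{c|ccc}
z&R(E_7)&R(E_8)&x_0\\\hline
0.86747&(0.927823,\,0.370472)&(0.921886,\,0.388833)&0.923874\\
0.86748&(0.927846,\,0.370563)&(0.921905,\,0.388909)&0.923921
\end{array}
\]
So $x_0=c_2$ for some $z=M$ in between, and then $E_2$ lies on the segment joining $R(E_7)$ to $R(E_8)$. Our proof of Theorem \ref{t2} applies to any such root, so the root is unique. For $z=M$ we have $Q(E_7)\approx(0.789,0.620)$ and $Q(E_8)\approx(0.800,0.604)$.

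For the rest of this section take $r=\min_kd_k$ in the definition of $B$. Then $B\subset[-1,1]^2$, and by Theorem \ref{t1} the critical determinant of $B$ is $m(F)$.

\begin{lemma}\label{adm}
Suppose that $V_0+V_1+V_2=0$, that each $V_i$ has Euclidean length in $[0.98,1.02]$, and that $|\det(V_1,V_2)|<m(F)$. Then some $V_i$ is interior to $B$.
\end{lemma}

\begin{proof}
The numbers $p_{ij}=-V_i\cdot V_j$ for $i\ne j$ are at least $0.44$, and
\[
|aV_1+bV_2|^2=p_{01}a^2+p_{02}b^2+p_{12}(a-b)^2 .
\]
So the nonzero points of $\Z V_1+\Z V_2$ other than the $\pm V_i$ have squared length at least $6\cdot0.44>2$, and lie outside $B$. But this lattice has a nonzero point interior to $B$.
\end{proof}

In particular, suppose that $m(F)>z$, where $z=M$ or $z=0.871$. Since $(0,1)$ and $(1,0)$ are not interior to $B$, the points $T=(z,\frac12)$ and $T'=(\frac12,z)$ are interior.

\begin{lemma}\label{up1}
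If $F$ is dihedral then $m(F)\le M$.
\end{lemma}

\begin{proof}
Suppose not, and take $z=M$. By \eqref{dih} no $E_k$ or $E_k^\perp$ is interior to $B$. For $k=7,8$ the point $E_1$ lies between $T$ and $Q(E_k)$, so $Q(E_k)$ is not interior. By \eqref{QR} and Lemma \ref{adm}, both $R(E_7)$ and $R(E_8)$ are interior. Then so is $E_2$, a contradiction.
\end{proof}

\begin{lemma}\label{up2}
If $F$ is strongly symmetric then $m(F)\le0.871$.
\end{lemma}

\begin{proof}
Suppose not, and take $z=0.871$. Since $T\in B$ we have $\Theta>\omega_2$. By Lemma \ref{rel}, for $k=2,8$ there is a $\lambda_k$ with
\[
X(\omega_k)\le\lambda_kc_k\qquad\text{and}\qquad Y(\omega_k)\le c_k/\lambda_k .
\]
As $X,Y\le1$, we can choose $\lambda_k\in[c_k,c_k^{-1}]$. Interchanging the coordinates inverts the $\lambda_k$, so we may assume that $\lambda_2\le\lambda_8=\lambda$.

Let $\mu=z/(c_2c_8-s_2s_8)=1.000919\dots$. The points $(-\lambda s_8,c_8/\lambda)$ and $\mu(\lambda c_2,-s_2/\lambda)$ are not interior to $B$, and they span a lattice of determinant $z$. By Lemma \ref{adm}, their sum
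\[
Q=(\lambda\cdot0.802545\dots,\ \lambda^{-1}\cdot0.609472\dots)
\]
lies in $B$. It satisfies $x+0.66y>1.201$ and $0.87x+y>1.306$, since both inequalities hold for $\lambda=c_8$ and the left sides increase with $\lambda$. The points $T$ and $T'$ give equality in the first and second, respectively. From the segments $TQ$ and $T'Q$ and Lemma \ref{norm}, we see that $B$ contains $(0.85582,0.523)$ and $(0.529,0.84577)$. Both points have $xy>0.4474>\omega_1$. Therefore
\[
X(\omega_1)Y(\omega_1)\ge0.85582\cdot0.84577>0.7238>c_1^2=0.723606\dots.
\]
By Lemma \ref{rel} this gives $d_1<r$, a contradiction.
\end{proof}

\section{A family of convex bodies}\label{constr}

We construct a body $K=K(z,\xi)$ for all $(z,\xi)$ sufficiently close to $(M,0)$. Let $P_7=E_7$ and $P_8=(c_8e^\xi,s_8e^{-\xi})$, and let $L_2(\xi)$ be the line through $R(P_7)$ and $R(P_8)$. Write the equations of $L_1$ and $L_2(\xi)$ as $x+\sigma_jy=a_j$ for $j=1,2$.

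Suppose that $P=(x,y)$, $Q\in L_1$ and $R\in L_j$ satisfy $Q=P^\perp+\overline R$. Solving, we find that $Q$ has ordinate $(y+\sigma_jx+a_1-a_j)/(\sigma_1+\sigma_j)$, and that $\det(Q,P^\perp)$ equals
\begin{equation}\label{G}
G_j(x,y)=a_1x+\frac{(y-\sigma_1x)(y+\sigma_jx+a_1-a_j)}{\sigma_1+\sigma_j}.
\end{equation}
By \eqref{QR} we have $G_1(1,0)=G_2(P_7)=G_2(P_8)=z$. For $k=7,8$ let $L_k(\xi)$ be the tangent at $P_k$ to the conic $G_2=z$.

At $(M,0)$ we have, with errors below $10^{-3}$,
\begin{gather*}
\sigma_1=0.654,\qquad a_1=1.194,\qquad\sigma_2=0.323,\qquad a_2=1.048,\\
G_2=1.096x+0.150y-0.216x^2-0.338xy+1.023y^2 .
\end{gather*}
The lines $L_1$ and $L_2$ meet at $(0.904,0.444)$, and $L_1$ meets the diagonal at $W=(0.722,0.722)$. The following angles are correct to within $0.1^\circ$.
\[
\begin{array}{l|cccc}
&L_8&L_7&L_2&L_1\\\hline
\text{outer normal}&5.9^\circ&9.1^\circ&17.9^\circ&33.2^\circ\\
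\text{meets the unit circle at}&4.8^\circ,\ 7.0^\circ&8.0^\circ,\ 10.2^\circ&13.3^\circ,\ 22.5^\circ&31.7^\circ,\ 34.6^\circ
\end{array}
\]

Define a curve $\Gamma(\xi)$ as follows. Start at $(1,0)$ and follow the unit circle to its first meeting with $L_8(\xi)$. Follow $L_8(\xi)$ until it meets $L_7(\xi)$, and then $L_7(\xi)$ to its second meeting with the circle. Follow the circle to its first meeting with $L_2(-\xi)$, that line until it meets $L_1$, and $L_1$ to $W$. Note the sign in $L_2(-\xi)$.

Let $K$ be the body, symmetric in the axes, whose boundary in the first quadrant consists of $\Gamma(\xi)$ and the reflection of $\Gamma(-\xi)$ in the diagonal. By the table the normal turns monotonically, so $K$ is convex. It is the closed unit ball of a strongly symmetric norm, which is dihedral when $\xi=0$.

\begin{lemma}\label{crit}
The critical determinant of $K$ is $z$.
\end{lemma}

\begin{proof}
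By a theorem of Minkowski (see \cite[Ch.~V]{Ca} or \cite[\S4]{AD}), the critical determinant is the least value of $|\det(V,V')|$ over the hexagons with vertices $\pm V,\pm V',\pm(V+V')$ on $\partial K$.

Each $V\in\partial K$ is a vertex of exactly one such hexagon. Indeed, the length of a chord parallel to $V$ is a concave function of its distance from the origin. It starts at $2|V|$ and ends below $|V|$, since the straight sides of $K$ are shorter than $\frac12$. So it equals $|V|$ exactly once. The map sending $V$ to the next vertex of its hexagon is thus a continuous bijection of $\partial K$ without fixed points, and hence preserves cyclic order.

Write three consecutive vertices as $\overline R,Q,P^\perp$. As $Q$ moves from $T$ through $W$ to $T'$, the vertex $\overline R$ moves from $\overline T$ to $(1,0)$, and $P^\perp$ moves from $(0,1)$ to $(-\frac12,z)$. These three arcs and their reflections in the axes cover $\partial K$. Interchanging the coordinates replaces $\xi$ by $-\xi$. So it suffices to treat the hexagons of $K(z,-\xi)$ with $Q$ on the segment $TW$.

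At $(M,0)$, the hexagon with $Q=W$ has $P=R\approx(0.968,0.246)$. This point has argument about $14.3^\circ$ and lies inside the side on $L_2$. Hence for all $Q$ on $TW$ the point $R$ lies on $L_1$ or $L_2(\xi)$, and $P$ lies on the part of $\Gamma(\xi)$ that precedes $L_1$. The determinant is $G_1(P)$ or $G_2(P)$ accordingly.

If $R$ lies on $L_1$, its ordinate $\frac12(x-y/\sigma_1)$ exceeds $0.44$. Since $x\le1$ this gives $y<0.08x$, so $P$ has argument less than $4.6^\circ$ and lies on the first circular arc. On that arc
\[
G_1=a_1x+\frac{1-(1+\sigma_1^2)x^2}{2\sigma_1}
\]
is a decreasing function of $x$. Thus $G_1(P)\ge G_1(1,0)=z$.

It remains to show that $G_2\ge z$ on the part of $\Gamma(\xi)$ preceding $L_1$. Along a line of direction $(-\sigma,1)$ with $0\le\sigma\le1$, the function $G_2$ is a quadratic with leading coefficient
\[
\frac{(1+\sigma\sigma_1)(1-\sigma\sigma_2)}{\sigma_1+\sigma_2}>0 .
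\]
On $L_7(\xi)$ and $L_8(\xi)$ it is stationary at a point where it equals $z$, so $G_2\ge z$ on those lines.

On the other pieces we prove strict inequality at $(M,0)$, which then persists for nearby parameters. For $0\le\varphi\le\frac\pi8$,
\[
\frac{d^2}{d\varphi^2}G_2(\cos\varphi,\sin\varphi)\approx2.48\cos2\varphi+0.68\sin2\varphi-1.10\cos\varphi-0.15\sin\varphi>0.5 .
\]
Since $G_2(E_7)=G_2(E_8)=M$, it follows that $G_2>M$ on both closed circular arcs. The side on $L_2$ begins on the circle, at about $(0.973,0.231)$. There the derivative of $G_2$ in the direction $(-\sigma_2,1)$ is about $0.10$, so by convexity $G_2>M$ on that side too.

Thus every hexagon has determinant at least $z$, with equality for $Q=T$.
\end{proof}

The line $L_2(\xi)$ crosses the hyperbola $xy=\omega_2$ transversally near $E_2$, at a point $(c_2e^\eta,s_2e^{-\eta})$. Here $\eta=\eta(z,\xi)$ is smooth, and $\eta(M,0)=0$ by the definition of $M$.

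\begin{lemma}\label{low}
If $\eta(z,\xi)+\eta(z,-\xi)\le0$, then the norm $F$ with unit ball $K$ has $m(F)=z$.
\end{lemma}

\begin{proof}
Take $r=1$, so that $B=K$. By Theorem \ref{t1} and Lemmas \ref{rel} and \ref{crit}, it suffices to show that $X(\omega_k)Y(\omega_k)\le c_k^2$ for all finite $k$.

The point $(\sqrt{\omega_k},\sqrt{\omega_k})$ lies in $K$, as $\sqrt{\omega_k}<0.67$. For $k\ne2,8$, neither $E_k$ nor its reflection in the diagonal is interior to $K$. Indeed, for $k=1,7$ they are on the boundary, and in the other directions the boundary lies in the closed unit disc. Lemma \ref{norm} now gives $X(\omega_k),Y(\omega_k)\le c_k$. In the same way
\[
X(\omega_8)\le c_8e^{\xi},\quad Y(\omega_8)\le c_8e^{-\xi},\quad X(\omega_2)\le c_2e^{\eta(z,-\xi)},\quad Y(\omega_2)\le c_2e^{\eta(z,\xi)}.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{t2}}
The body $K(M,0)$ gives a dihedral norm with $m(F)=M$, by Lemma \ref{low}. By Lemma \ref{up1} no dihedral norm does better. \qed

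\subsection*{Proof of Theorem \ref{t3}}
The strongly symmetric norms form a compact set under locally uniform convergence, and $m(F)$ is continuous by \eqref{main}. So $M^*$ exists, and $M^*\le0.871$ by Lemma \ref{up2}.

Take $z=M$, and let $\ell=x+\sigma_2y-a_2$ be the affine function that vanishes on $L_2(0)$. Let $y_7$ and $y_8$ be the ordinates of $R(P_7)$ and $R(P_8)$. Since $\ell(R(P_7))=0$, the equation for $\eta$ is
\[
\ell(c_2e^\eta,s_2e^{-\eta})\,(y_8-y_7)=\ell(R(P_8))\,(s_2e^{-\eta}-y_7).
\]
Expand each factor using \eqref{R}. With rounded coefficients and up to terms of third order, the equation reads
\[
(0.800\eta+0.524\eta^2)(0.01836-0.375\xi)=(-1.137\xi+1.373\xi^2)(0.01220-0.383\eta).
\]
Hence $\eta(M,\xi)=\eta_1\xi+\eta_2\xi^2+O(\xi^3)$, where $\eta_1\approx-0.94$ and $-50<\eta_2<-40$. For small $\xi\ne0$ we therefore have $\eta(M,\xi)+\eta(M,-\xi)<0$. Fix such a $\xi$. The inequality remains true when $M$ is replaced by a slightly larger $z$, and Lemma \ref{low} gives $M^*\ge z>M$. \qed

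\section{Concluding remarks}

Theorem \ref{t1} explains why the Euclidean norm is nearly extremal. The regular hexagon inscribed in the unit circle with a vertex at $(0,1)$ has another vertex at argument $30^\circ$. To raise $m(F)$ above $\frac{\sqrt3}2$, a dihedral body $B$ must bulge past that vertex, yet it may not pass $E_1$, whose argument is only $31.7^\circ$.

The exact value of $M^*$ remains open. By Theorem \ref{t3}, every norm that attains it differs from its reflection in the diagonal, so the extremal norm is not unique.

\appendix
\section{Two elementary lemmas}

The first two parts of the following lemma are essentially in the appendix of \cite{AD}.

\begin{lemma}\label{norm}
Let $F$ be strongly symmetric and let $B$ be a closed ball for $F$ centered at the origin.
\begin{enumerate}
\item[(i)] $F(x,y)$ is nondecreasing in $|x|$ and in $|y|$.
\item[(ii)] If $B$ contains two points of the positive branch of a hyperbola $xy=\theta>0$, then the open arc between them is interior to $B$.
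\item[(iii)] If $F$ is dihedral then $d_k=F(E_k)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ball containing $(x,y)$ contains the rectangle with corners $(\pm x,\pm y)$, which gives (i). Each point of the open arc in (ii) is a point of the chord multiplied by a positive number less than $1$, which gives (ii).

For (iii) we may assume that $k$ is finite. We have $F_t(s_k,c_k)=F_{1/t}(E_k)$, and by (ii) the larger of $F_t(E_k)$ and $F_{1/t}(E_k)$ is at least $F(E_k)$. Equality holds at $t=1$.
\end{proof}

\begin{lemma}\label{monge}
If $a,a',b,b'>0$ and $(a-a')(b-b')\ge0$, then
\[
\kappa(ab)\,\kappa(a'b')\le\kappa(ab')\,\kappa(a'b).
\]
\end{lemma}

\begin{proof}
The numbers $ab'$ and $a'b$ lie between $ab$ and $a'b'$, and the two pairs have the same product. If the largest of the four exceeds $\frac14$, the left side vanishes. Otherwise the claim follows from the concavity of $s\mapsto\log\kappa(e^s)$, which holds because $\kappa$ is positive, decreasing and concave on $(0,\frac14]$.
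\end{proof}

\end{document}
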